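\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\oball}{\mathbb{B}^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\point}{\,\cdot\,}
\newcommand{\inpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
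\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.} ---}

\title{Tails of optimal transport plans for light-tailed\\ and log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The behaviour at infinity of quadratic optimal transport between light-tailed probability measures is determined. To this end, a counterpart of the Brenier--McCann theorem is proved in which the two measures are replaced by large deviation rate functions. A convex solution always exists. It is unique if one rate function increases along rays, and it is then the limit of the Brenier potentials between any measures satisfying the corresponding large deviation principles. As a consequence, the transport map between two light-tailed distributions has a homogeneous tail limit, which depends only on their limit sets and tail indices. For arbitrary log-concave measures with full support, the Brenier potential is approximated by the value function of an explicit control problem, with an error bound. From a Gaussian to a strongly log-concave measure on $\Rd$, this identifies the map up to $O(\log|x|)$. Finally, empirical transport maps are shown to be consistent in relative error, uniformly over the whole sample.
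\end{abstract}

\section{Introduction}

Optimal transport maps serve as multivariate quantile and rank functions \cite{CGHH,HBCM}. As with ordinary quantile functions, what matters most for the assessment of risk is their behaviour far from the centre. De Valk and Segers \cite{dVS} asked how much of the tail regularity of two probability measures $\mu$ and $\nu$ on $\Rd$ passes to the optimal transport between them. For regularly varying measures, an answer was given in \cite{dVS} and, in corrected and extended form, by Reber, Sabourin, Segers and de Valk \cite{RSSV}: the rescaled plan converges to a cyclically monotone coupling of the exponent measures.

Regular variation means power-law tails. It excludes Gaussian distributions and their finite mixtures, exponential and Weibull tails, and every log-concave measure. For such measures there is a substantial literature of upper bounds on the transport map and its derivative, starting from Caffarelli's contraction theorem \cite{Caf}; see \cite{CF,CFS,Fathi,GS}. These bounds control the size of the map without identifying it. Its asymptotic form appears to be known only where the map itself can be computed, as for product measures, radial measures and affine images. This paper determines it in general.

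The natural regularity assumption for a light tail is a large deviation principle for the dilated measure \cite{deValk}. Its rate function describes the limit set onto which scaled sample clouds converge \cite{KR,NW}. Under this assumption, the method of \cite{dVS,RSSV} is not available, because there are no limit measures to be coupled. What remains of $\mu$ and $\nu$ is a pair of rate functions $I$ and $J$. For densities proportional to $e^{-tI}$ and $e^{-tJ}$, the Monge--Amp\`ere equation reads $t^{-1}\log\det D^2\psi=J(\nabla\psi)-I+o(1)$, which suggests the first-order limit
\begin{equation}\label{eq:HJ}
 J(\nabla\bpsi(x))=I(x).
\end{equation}
But the determinant can be exponentially large or small. The limit map may then jump or collapse segments, and \eqref{eq:HJ} need not hold pointwise.

In Section~\ref{sec:unique} we formulate the correct limit problem, a transport problem between rate functions, and prove that its solution is unique if $I$ increases along rays. The function $J$ is arbitrary. In Section~\ref{sec:stability} we show that a solution exists and that the Brenier potentials converge to it. No densities, moments or convexity of the measures are needed. Under a non-degeneracy condition, which cannot simply be dropped, the optimal couplings satisfy a large deviation principle too. Section~\ref{sec:light} applies this theory to the tails of two fixed distributions.

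For log-concave measures, no tail regularity has to be assumed at all. In Section~\ref{sec:logconcave} we prove that the Brenier potential between densities proportional to $e^{-W}$ and $e^{-V}$, with modes at the origin, is approximated by
\[
 S(x)=\inf\Bigl\{\int_0^T \bigl[W(\gamma(s))+V^*(\dot\gamma(s))\bigr]\,\diff s \;:\; T>0,\ \gamma(0)=0,\ \gamma(T)=x\Bigr\},
\]
where $V^*$ is the convex conjugate of $V$. For a Gaussian source and a sub-Gaussian target, the error is $O(\log^2|x|)$. Section~\ref{sec:empirical} contains a statistical consequence: a Glivenko--Cantelli theorem for transport ranks with an unbounded reference distribution, valid up to the most extreme observation. Transport between a light and a heavy tail is not treated here.

Several ingredients have precedents. Viewing rate functions as measures is the premise of idempotent probability \cite{Puh}. The uniqueness proof combines Aleksandrov's inequality, as used by McCann \cite{McCann}, with the rescaling to strict subsolutions that is familiar from eikonal equations \cite{Ishii}. Comparing the mass of a ball with that of a tail region is the device behind the bounds in \cite{CF,Fathi}. When $I$ and $J$ are both convex, the convex solutions of \eqref{eq:HJ}, their duality and their representation as value functions were studied by Rockafellar \cite{Roc73} and Goebel \cite{Goebel}; in that case, what is new is their role in optimal transport. Zero-temperature limits of complex Monge--Amp\`ere equations lead to envelopes in the work of Berman \cite{Berman}. The large deviation results in \cite{Leonard,BGN} concern a different limit, in which the marginals are fixed and an entropic penalty vanishes.

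\section{Preliminaries}\label{sec:prelim}

We write $|\point|$ and $\inpr{\point,\point}$ for the Euclidean norm and inner product, and $\ball$ and $\oball$ for the closed and open unit balls. For $f:\Rd\to\R\cup\{+\infty\}$, put $\dom f=\{f<\infty\}$. The support of a measure $\mu$ is $\spt\mu$.

\subsection{Convex functions and measure transportation}

Convex functions take values in $\R\cup\{+\infty\}$ and are not identically infinite. They are called closed if they are lower semicontinuous. The conjugate of $\psi$ is $\psi^*(y)=\sup_x\{\inpr{x,y}-\psi(x)\}$. For closed convex $\psi$, the graph of the subdifferential is the closed set
\[
 \gph\partial\psi=\{(x,y):\psi(x)+\psi^*(y)=\inpr{x,y}\},
\]
and $\partial\psi^*$ is the inverse of $\partial\psi$. Adding two subgradient inequalities gives the following fact, which underlies Aleksandrov's lemma \cite[Lemma~13]{McCann}.

\begin{lemma}\label{lem:exchange}
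If $u$ and $v$ are convex, $y\in\partial u(x)\cap\partial v(x')$ and $v(x)<\infty$, then $u(x')-v(x')\ge u(x)-v(x)$.
\end{lemma}

Any two probability measures $\mu,\nu$ on $\Rd$ have a coupling $\pi$ with cyclically monotone support, and it is unique if $\mu$ is absolutely continuous \cite{McCann}. The support of such a coupling lies in $\gph\partial\psi$ for some closed convex $\psi$ \cite[Theorem~24.8]{Roc}. We call any such $\psi$ a \emph{Brenier potential} for $(\mu,\nu)$.

The inner limit of a sequence of sets consists of the limits of sequences of points taken from them. The outer limit consists of the limits along subsequences. We say that $\partial\psi_n\to\partial\psi$ \emph{graphically} if both limits of $\gph\partial\psi_n$ equal $\gph\partial\psi$. The next proposition collects \cite[Theorems~5.36, 7.17, 12.25, 12.32 and~12.35]{RW} and \cite[Theorem~24.5]{Roc}.

\begin{proposition}\label{prop:graph}
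Let $\psi_n$ be closed convex functions on $\Rd$.
\begin{enumerate}[(a)]
\item If some bounded set meets $\gph\partial\psi_n$ for infinitely many $n$, then a subsequence of $\partial\psi_n$ converges graphically to the subdifferential of a closed convex function.
\item Suppose that $\partial\psi_n\to\partial\psi$ graphically, with $\psi$ closed and convex. There are constants $c_n$ such that $\psi_n-c_n\to\psi$ locally uniformly on $\intr\dom\psi$. If $x_n\to x\in\intr\dom\psi$ and $\eps>0$, then $\varnothing\ne\partial\psi_n(x_n)\subset\partial\psi(x)+\eps\ball$ for all large $n$.
\end{enumerate}
\end{proposition}

\subsection{Large deviations}

A \emph{rate function} is a map $I:\Rd\to[0,\infty]$ with compact sublevel sets $\{I\le c\}$ and minimum zero. Probability measures $\mu_n$ satisfy the \emph{large deviation principle} (LDP) with speed $t_n\to\infty$ and rate function $I$ if, for all open $O$ and closed $F$,
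\[
 \liminf_{n\to\infty} t_n^{-1}\log\mu_n(O)\ge-\inf_O I,\qquad
 \limsup_{n\to\infty} t_n^{-1}\log\mu_n(F)\le-\inf_F I .
\]
A rate function attains its infimum on every non-empty closed set. Hence the LDP implies
\begin{equation}\label{eq:outside}
 \limsup_{n\to\infty} t_n^{-1}\log\mu_n\bigl(\Rd\setminus(\{I\le c\}+\delta\oball)\bigr)<-c,
 \qquad c\ge0,\ \delta>0 .
\end{equation}

We call $I$ \emph{radially increasing} if $I(\lambda x)<I(x)$ for all $\lambda\in[0,1)$ and $x\in\dom I\setminus\{0\}$. The origin is then its only zero. Rate functions that are positively homogeneous of some positive degree are radially increasing, and so are convex ones whose only zero is the origin.

\section{Cyclically monotone transports between rate functions}\label{sec:unique}

Let $I$ and $J$ be rate functions. A closed convex function $\psi$ is a \emph{subsolution} for $(I,J)$ if
\begin{equation}\label{eq:sub}
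 \forall x\in\dom I,\ \exists y\in\partial\psi(x):\qquad J(y)\le I(x).
\end{equation}
It is a \emph{supersolution} if $\psi^*$ is a subsolution for $(J,I)$, that is, if
\begin{equation}\label{eq:super}
 \forall y\in\dom J,\ \exists x\in\partial\psi^*(y):\qquad I(x)\le J(y).
\end{equation}
It is a \emph{solution} if it is both. Equivalently, for every $c\ge0$, the set $\gph\partial\psi\cap(\{I\le c\}\times\{J\le c\})$ projects onto both factors: a single convex function couples the sublevel sets at all levels. A differentiable convex function that satisfies \eqref{eq:HJ} and has a surjective gradient is a solution.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $I$ and $J$ be rate functions, with $I$ radially increasing.
\begin{enumerate}[(a)]
\item If $u$ is a subsolution and $v$ a supersolution, then $u(0)$ and $v(0)$ are finite and $u-u(0)\le v-v(0)$ on $\dom I$.
\item All solutions $\bpsi$ with $\bpsi(0)=0$ agree on $\dom I$, their conjugates agree on $\dom J$, and they define the same set
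\begin{equation}\label{eq:Gamma}
 \Gamma=\gph\partial\bpsi\cap(\dom I\times\dom J).
\end{equation}
\end{enumerate}
\end{theorem}

So a solution is the largest subsolution and the smallest supersolution. The next result plays the part of Caffarelli's regularity theory for convex targets.

\begin{proposition}[Regularity]\label{prop:reg}
Let $I$ be finite and continuous, and let $J$ have convex sublevel sets.
\begin{enumerate}[(a)]
\item Every subsolution $u$ is finite and satisfies $J(y)\le I(x)$ for all $(x,y)\in\gph\partial u$.
\item If moreover $J(\frac{y_0+y_1}{2})<\max\{J(y_0),J(y_1)\}$ for all distinct $y_0,y_1\in\dom J$, then every solution is continuously differentiable.
\end{enumerate}
\end{proposition}

\begin{remark}
Theorem~\ref{thm:unique} needs some condition on $I$ or $J$. If both vanish on $\ball$ and are infinite elsewhere, then every Brenier potential between two measures with support $\ball$ is a solution.
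\end{remark}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(a) By \eqref{eq:sub}, $\partial u(0)\ne\varnothing$. Applying \eqref{eq:super} to a zero of $J$ gives a zero $x$ of $I$ with $\partial v(x)\ne\varnothing$, and necessarily $x=0$. So $u(0)$ and $v(0)$ are finite, and we may take both to be zero. Fix $c\ge0$ and $\lambda\in(0,1)$, and put
\[
 A=\{I\le c\},\qquad u_\lambda(x)=\lambda^{-1}u(\lambda x),\qquad f=u_\lambda-v .
\]
Note that $\lambda A\subset A$ and $\partial u_\lambda(x)=\partial u(\lambda x)$.

\step{1} At every point of $A$, the function $u$ has a subgradient in the bounded set $\{J\le c\}$. Hence $u$ is finite and Lipschitz on $A$, and $f:A\to[-\infty,\infty)$ is upper semicontinuous. Its maximum $m\ge f(0)=0$ over $A$ is attained on a compact set $M$. Let $x$ minimize $I$ over $M$.

\step{2} Suppose that $x\ne0$. By \eqref{eq:sub} at $\lambda x$, there is $y\in\partial u_\lambda(x)$ with $J(y)\le I(\lambda x)<I(x)$. By \eqref{eq:super}, there is $x'$ with $y\in\partial v(x')$ and $I(x')\le J(y)$. In particular $x'\in A$. Lemma~\ref{lem:exchange} gives $f(x')\ge f(x)=m$. Thus $x'\in M$ and $I(x')<I(x)$, contrary to the choice of $x$.

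\step{3} It follows that $x=0$ and $m=0$, so $u_\lambda\le v$ on $A$. Letting $\lambda\uparrow1$ gives $u\le v$ on $A$, and $c$ was arbitrary.

\smallskip
(b) Two solutions $\psi_1,\psi_2$ vanishing at the origin agree on $\dom I$ by (a). For $y\in\dom J$, choose $x\in\partial\psi_1^*(y)\cap\dom I$. Then $\psi_1^*(y)=\inpr{x,y}-\psi_2(x)\le\psi_2^*(y)$, and equality follows by symmetry. The set $\Gamma$ is determined by the values of $\bpsi$ on $\dom I$ and of $\bpsi^*$ on $\dom J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
(a) The function $u$ is finite because it has subgradients everywhere. At points of differentiability, $J(\nabla u)\le I$. The set $\partial u(x)$ is the closed convex hull of the limits of $\nabla u(x_k)$ for $x_k\to x$ \cite[Theorem~25.6]{Roc}. As $I$ is continuous and $J$ is lower semicontinuous, these limits lie in the closed convex set $\{J\le I(x)\}$.

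(b) Let $\psi$ be a solution, and suppose that $\partial\psi(x)$ contains distinct points $y_0,y_1$, with midpoint $y$. All three lie in $\dom J$ by (a). Choose $x'\in\partial\psi^*(y)$ with $I(x')\le J(y)$. Since $\psi^*$ is affine on $\partial\psi(x)$, the two non-negative numbers $\psi(x')+\psi^*(y_i)-\inpr{x',y_i}$ have average zero. Thus $y_0,y_1\in\partial\psi(x')$. By (a), $\max_iJ(y_i)\le I(x')\le J(y)$, a contradiction. So $\psi$ is differentiable, and a differentiable convex function has a continuous gradient.
\end{proof}

\section{Existence and stability under large deviations}\label{sec:stability}

\subsection{Stability, existence and representation}

The first theorem shows that \eqref{eq:sub} and \eqref{eq:super} describe the limit of optimal transport. It applies, for instance, when $\mu_n$ is centred Gaussian with covariance matrix $n^{-1}\mathrm{Id}$ and $\nu_n$ is any sequence satisfying an LDP with speed $n$.

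\begin{theorem}[Stability]\label{thm:stab}
Let $\mu_n$ and $\nu_n$ satisfy the LDP with a common speed $t_n$ and rate functions $I$ and $J$. Let $\pi_n$ be couplings of $\mu_n$ and $\nu_n$ with $\spt\pi_n\subset\gph\partial\psi_n$, where $\psi_n$ is closed and convex.
\begin{enumerate}[(a)]
\item From any subsequence, one can extract another along which $\partial\psi_n$ converges graphically to the subdifferential of a solution for $(I,J)$.
\item Let $I$ be radially increasing, and let $\bpsi$ be a solution with $\bpsi(0)=0$. The inner and outer limits of $\gph\partial\psi_n$ both intersect $\dom I\times\dom J$ in the set $\Gamma$ of \eqref{eq:Gamma}. If $x_n\to x\in\intr\dom I$ and $\eps>0$, then
\begin{equation}\label{eq:incl}
 \varnothing\ne\partial\psi_n(x_n)\subset\partial\bpsi(x)+\eps\ball\qquad\text{for all large $n$.}
\end{equation}
If $I$ is finite, then $\partial\psi_n\to\partial\bpsi$ graphically and $\psi_n-\psi_n(0)\to\bpsi$ locally uniformly on $\Rd$.
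\item In the setting of (b), $\pi_n$ satisfies the large deviation upper bound with speed $t_n$ and rate function
\[
 K(x,y)=\begin{cases}\max\{I(x),J(y)\}&\text{if }(x,y)\in\Gamma,\\ +\infty&\text{otherwise.}\end{cases}
\]
The full LDP holds if each point of $\Gamma$ is the only one in $\Gamma$ with its first coordinate, or the only one with its second coordinate.
\end{enumerate}
\end{theorem}

\begin{remark}
The last condition holds if $\bpsi$ or $\bpsi^*$ is differentiable. Without it there may be no LDP. If $\mu_n$ and $\nu_n$ are Gaussian measures on the two coordinate axes of $\R^2$, then all couplings have cyclically monotone support, and one may alternate between correlations $1$ and $-1$.
\end{remark}

\begin{theorem}[Existence]\label{thm:exist}
A solution exists for every pair of rate functions.
\end{theorem}

For convex rate functions, the solution is given by a formula. Define the \emph{action}
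\begin{equation}\label{eq:S}
 S(x)=\inf_{T,\gamma}\int_0^T\bigl[I(\gamma(s))+J^*(\dot\gamma(s))\bigr]\,\diff s,
\end{equation}
the infimum being over $T>0$ and Lipschitz paths $\gamma:[0,T]\to\Rd$ from $0$ to $x$.

\begin{proposition}[Representation]\label{prop:S}
Let $I$ and $J$ be convex rate functions, with $I$ finite and $I(0)=J(0)=0$. Then $S$ is a finite, non-negative solution for $(I,J)$, and $S(0)=0$. If the origin is the only zero of $I$, then $S$ is the only solution vanishing there.
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
(a) Let $x\in\dom I$ and $\delta>0$. Put $O=x+\delta\oball$ and $U=\{J\le I(x)\}+\delta\oball$. By the lower bound for $\mu_n$ and by \eqref{eq:outside} for $\nu_n$,
\[
 \pi_n(O\times U)\ge\mu_n(O)-\nu_n(\Rd\setminus U)>0
\]
for all large $n$. So $\gph\partial\psi_n$ eventually meets the bounded set $O\times U$. By Proposition~\ref{prop:graph}(a), any subsequence has a further one with a graphical limit $\partial\psi$. As $\delta$ is arbitrary and $\{J\le I(x)\}$ is compact, $\gph\partial\psi$ contains a point $(x,y)$ with $J(y)\le I(x)$. This is \eqref{eq:sub}. Exchanging the marginals gives \eqref{eq:super}.

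\smallskip
(b) By Theorem~\ref{thm:unique}, each limit $\psi$ in (a) differs from $\bpsi$ by a constant on $\dom I$, and its graph intersects $\dom I\times\dom J$ in $\Gamma$. In particular, $\partial\psi=\partial\bpsi$ on $\intr\dom I$. By Proposition~\ref{prop:graph}(b), all the assertions hold along every graphically convergent subsequence. If one of them failed for the full sequence, it would fail along some subsequence and all of its further subsequences, which (a) excludes.

\smallskip
(c) The sets $\{K\le c\}=\gph\partial\bpsi\cap(\{I\le c\}\times\{J\le c\})$ are compact and non-empty for $c\ge0$, so $K$ is a rate function. Let $F\subset\Rd\times\Rd$ be closed and let $0\le c<\inf_FK$. Put $A_\delta=\{I\le c\}+\delta\oball$ and $B_\delta=\{J\le c\}+\delta\oball$. For some $\delta>0$ and all large $n$, the set $F\cap\spt\pi_n$ is disjoint from $A_\delta\times B_\delta$. Otherwise, by compactness, the outer limit of $\gph\partial\psi_n$ would contain a point of $F\cap(\{I\le c\}\times\{J\le c\})$, and by (b) that point would have $K\le c$. Therefore
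\[
 \pi_n(F)\le\mu_n(\Rd\setminus A_\delta)+\nu_n(\Rd\setminus B_\delta),
\]
and the upper bound follows from \eqref{eq:outside}.

For the lower bound, let $O$ be an open neighbourhood of $(x,y)\in\Gamma$. Suppose that no other point of $\Gamma$ has first coordinate $x$; the other case is symmetric. By \eqref{eq:sub}, $K(x,y)=I(x)$. As $\delta\downarrow0$, the closed sets $F_\delta=((x+\delta\ball)\times\Rd)\setminus O$ decrease to a set disjoint from $\Gamma$. For small $\delta$, they therefore miss the compact set $\{K\le I(x)+1\}$. Now
\[
 \pi_n(O)\ge\mu_n(x+\delta\oball)-\pi_n(F_\delta),
\]
and by the upper bound the last term is exponentially smaller than the one before it. Hence $\liminf_n t_n^{-1}\log\pi_n(O)\ge-I(x)=-K(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Choose $x_1,x_2,\ldots$ such that the points $(x_k,I(x_k))$ are dense in $\{(x,I(x)):x\in\dom I\}$. Put $m_n=\sum_{k\ge1}2^{-k}e^{-nI(x_k)}\delta_{x_k}$. For closed $F$ we have $m_n(F)\le\exp(-n\inf_FI)$. For open $O$,
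\[
 \liminf_{n\to\infty}n^{-1}\log m_n(O)\ge-\inf\{I(x_k):x_k\in O\}=-\inf_OI .
\]
In particular $n^{-1}\log m_n(\Rd)\to0$, so $\mu_n=m_n/m_n(\Rd)$ satisfies the LDP with speed $n$ and rate function $I$. Construct $\nu_n$ from $J$ in the same way, and apply Theorem~\ref{thm:stab}(a) to Brenier potentials for $(\mu_n,\nu_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
We have $J^*\ge0$ and $J^*(0)=0$. Also, $J^*$ is finite near the origin because $J$ is convex with bounded sublevel sets. Thus $S\ge0$ and $S(0)=0$, and a slow straight path shows that $S$ is finite. Two paths can be given the same duration by letting one of them wait at the origin, at no cost. Taking convex combinations of paths then shows that $S$ is convex.

\step{1} \emph{$S$ is a subsolution.} Let $y\in\partial S(x)$, $v\in\dom J^*$ and $h>0$. Prolonging a path by a segment gives
\[
 h\inpr{y,v}\le S(x+hv)-S(x)\le\int_0^hI(x+sv)\,\diff s+hJ^*(v).
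\]
Divide by $h$, let $h\downarrow0$ and take the supremum over $v$ to obtain $J(y)\le I(x)$.

\step{2} \emph{Every subsolution $u$ satisfies $u-u(0)\le S$.} Along a Lipschitz path $\gamma$, the function $u\circ\gamma$ is Lipschitz. For almost every $s$ and every $y\in\partial u(\gamma(s))$,
\begin{equation}\label{eq:chain}
 (u\circ\gamma)'(s)=\inpr{y,\dot\gamma(s)},
\end{equation}
because $u\circ\gamma-\inpr{y,\gamma}$ has a minimum at $s$. With $y$ as in \eqref{eq:sub}, the right-hand side is at most $J(y)+J^*(\dot\gamma(s))\le I(\gamma(s))+J^*(\dot\gamma(s))$. Integrating proves the claim.

\step{3} Suppose that the origin is the only zero of $I$, so that $I$ is radially increasing. By Theorem~\ref{thm:exist}, there is a solution $\bpsi$, and we may take $\bpsi(0)=0$. Any such solution satisfies $\bpsi\le S$ by Step~2, and $S\le\bpsi$ by Step~1 and Theorem~\ref{thm:unique}(a).

In general, let $S_k$ be the action for $(I+k^{-1}|\point|^2,J)$, which is a solution for that pair. The convex functions $S_k$ decrease pointwise to $S$, and so converge locally uniformly. Given $y\in\dom J$, there are points $x_k$ with $y\in\partial S_k(x_k)$ and $I(x_k)\le J(y)$. They have a limit point $x$, for which $y\in\partial S(x)$ and $I(x)\le J(y)$. So $S$ is a supersolution.
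\end{proof}

\section{Tails of transport plans between light-tailed distributions}\label{sec:light}

\subsection{Light-tailed probability measures}

A \emph{gauge} is a lower semicontinuous function $g:\Rd\to[0,\infty]$ that vanishes exactly at the origin and satisfies $g(\lambda x)=\lambda g(x)$ for $\lambda>0$. It is determined by the compact star-shaped set $G=\{g\le1\}$. We call $G$ strictly convex if $g(\frac{x+x'}2)<1$ for all distinct $x,x'\in G$.

Let $b$ be a positive, continuous, increasing function with $b(\lambda t)/b(t)\to\lambda^\theta$ as $t\to\infty$, for all $\lambda>0$ and some $\theta>0$. A probability measure $\mu$ is \emph{light-tailed} with scale $b$, index $\theta$, gauge $g$ and limit set $G$ if, as $t\to\infty$, the measures $\mu(b(t)\point)$ satisfy the LDP with speed $t$ and rate function $g^{1/\theta}$. By Laplace's method, this holds with $b(t)=t^\theta$ if $g$ is finite and continuous and $\mu$ has a density $f$ with $-\log f(x)\sim g(x)^{1/\theta}$ as $|x|\to\infty$. Infinite values of $g$ allow for distributions on cones, such as the positive orthant. Many examples are given in \cite{deValk,NW}.

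\subsection{The limit of the transport map}

Let $\mu$ and $\nu$ be light-tailed, with characteristics $(b_1,\theta_1,g_1,G_1)$ and $(b_2,\theta_2,g_2,G_2)$. Put
\[
 I=g_1^{1/\theta_1},\qquad J=g_2^{1/\theta_2},\qquad \kappa=\theta_2/\theta_1 .
\]
Let $\bpsi$ be a solution for $(I,J)$ with $\bpsi(0)=0$. Let $\pi$ be a coupling of $\mu$ and $\nu$ supported by $\gph\partial\psi$, with $\psi$ closed and convex. For $(X,Y)\sim\pi$, let $\pi_t$ be the law of $(X/b_1(t),Y/b_2(t))$, and define
\begin{equation}\label{eq:scaled}
 \psi_t(x)=\frac{\psi(b_1(t)x)}{b_1(t)b_2(t)},\qquad\text{so that}\qquad
 \partial\psi_t(x)=\frac{\partial\psi(b_1(t)x)}{b_2(t)} .
\end{equation}

\begin{theorem}\label{thm:tail}
As $t\to\infty$, the conclusions of Theorem~\ref{thm:stab}(b) and~(c) hold for $\psi_t$ and $\pi_t$. Moreover:
\begin{enumerate}[(a)]
\item On $\dom g_1$, the function $\bpsi$ is the largest closed convex $u$ with $u(0)=0$ and
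\[
 \partial u(x)\cap g_1(x)^\kappa G_2\ne\varnothing,\qquad x\in\dom g_1 .
\]
On that set it depends only on $G_1$, $G_2$ and $\kappa$, and satisfies $\bpsi(\lambda x)=\lambda^{1+\kappa}\bpsi(x)$ for $\lambda>0$.
\item If $g_1$ is finite and continuous, then the scaled quantile regions $\partial\psi(b_1(t)G_1)/b_2(t)$ converge in Hausdorff distance to $\partial\bpsi(G_1)$. This set contains $G_2$, and equals $G_2$ if $G_2$ is convex.
\item If $g_1$ is finite and continuous and $G_2$ is strictly convex, then $\bpsi$ is continuously differentiable and $\partial\psi_t\to\nabla\bpsi$ locally uniformly. The couplings $\pi_t$ satisfy the LDP with speed $t$ and a rate function equal to $I(x)$ if $y=\nabla\bpsi(x)$ and to $+\infty$ otherwise.
\item If $g_1$ is finite and $G_1$ and $G_2$ are convex, then, with $h_2(v)=\max_{y\in G_2}\inpr{y,v}$,
\begin{equation}\label{eq:geodesic}
 \bpsi(x)=\inf_\gamma\int_0^1g_1(\gamma(s))^\kappa\,h_2(\dot\gamma(s))\,\diff s,
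\end{equation}
the infimum being over Lipschitz paths from $0$ to $x$.
\end{enumerate}
\end{theorem}

The roles of $\mu$ and $\nu$ can be exchanged. In particular, (c) gives the LDP for $\pi_t$ whenever one marginal is a non-degenerate Gaussian and the other has a finite continuous gauge.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The coupling $\pi_t$ is supported by $\gph\partial\psi_t$, and $I$ is radially increasing. So Theorem~\ref{thm:stab} applies along every sequence $t_n\to\infty$.

(a) The inequality $J(y)\le I(x)$ is equivalent to $g_2(y)\le g_1(x)^\kappa$, and likewise for the reverse inequality. The characterization is therefore Theorem~\ref{thm:unique}(a). Both inequalities are invariant under $(x,y)\mapsto(\lambda x,\lambda^\kappa y)$. Hence $\lambda^{-1-\kappa}\bpsi(\lambda\point)$ is a solution too, and homogeneity follows from uniqueness.

(b) By \eqref{eq:incl} and compactness, $\partial\psi_t(G_1)\subset\partial\bpsi(G_1)+\eps\ball$ for large $t$. By graphical convergence, the inner limit of $\partial\psi_t(G_1)$ contains $\partial\bpsi(\intr G_1)$, which by homogeneity is dense in the compact set $\partial\bpsi(G_1)$. This proves the convergence. The last two assertions follow from \eqref{eq:super} and Proposition~\ref{prop:reg}(a).

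(c) Combine Proposition~\ref{prop:reg}(b) with Theorem~\ref{thm:stab}(b) and~(c).

(d) In \eqref{eq:chain} for $\bpsi$, we may take $y\in g_1(\gamma(s))^\kappa G_2$. This gives ``$\le$'' in \eqref{eq:geodesic}. Conversely, let $r=\max(1,1/\kappa)$. The rate functions $\tilde I=g_1^{\kappa r}$ and $\tilde J=g_2^r$ are convex and have the same solutions as $(I,J)$. By Proposition~\ref{prop:S}, $\bpsi$ is their action. Restricting the supremum that defines $\tilde J^*(v)$ to $y\in g_1(z)^\kappa G_2$ yields
\[
 \tilde I(z)+\tilde J^*(v)\ge g_1(z)^\kappa h_2(v).
\]
The integral in \eqref{eq:geodesic} is unchanged by a linear change of time, so ``$\ge$'' follows.
\end{proof}

\begin{example}[Correlated normal to independent Laplace]
In $\R^2$, let $\mu$ and $\nu$ have densities proportional to $e^{-I}$ and $e^{-J}$, where $I(x)=(x_1^2+2\rho x_1x_2+x_2^2)/2$ with $|\rho|<1$, and $J(y)=|y_1|+|y_2|$. Then $\bpsi$ is even, symmetric in its two arguments, and given by
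\[
 \bpsi(x)=\frac{(1-\rho^2)x_1^3}{6}+\frac{|z|^3}{6(1+\rho\sign z)},\qquad z=x_2+\rho x_1,\qquad\text{for }x_1\ge|x_2| .
\]
Indeed, in this sector $|z|\le(1+\rho\sign z)x_1$. This implies $\partial_1\bpsi\ge0$, and then $|\partial_1\bpsi|+|\partial_2\bpsi|=I$. The gradients match along the diagonals, so $\bpsi$ is differentiable and convex. It grows superlinearly, so its gradient is surjective.
\end{example}

\begin{example}[A Gaussian mixture]
Let $\mu$ be standard normal on $\R^2$. Let $\nu$ be a mixture, with any positive weights, of the centred normal laws with covariance matrices $\diag(\alpha^2,\beta^2)$ and $\diag(\beta^2,\alpha^2)$, where $\alpha>\beta>0$. With $b_1(t)=b_2(t)=\sqrt{2t}$, we have $g_1(x)=|x|$, and $G_2$ is the union of two ellipses. We claim that
\[
 \bpsi(x)=\tfrac12\max\{\alpha x_1^2+\beta x_2^2,\ \beta x_1^2+\alpha x_2^2\}.
\]
Off the diagonals, $g_2(\nabla\bpsi(x))=|x|$, and \eqref{eq:sub} follows by continuity. Since $\partial\bpsi$ is surjective, \eqref{eq:super} follows once $g_2(y)\ge|x|$ for $y\in\partial\bpsi(x)$ with $x$ on a diagonal. By symmetry and homogeneity, we may take $x=(1,1)$ and $y=(\alpha-s,\beta+s)$ with $0\le s\le(\alpha-\beta)/2$. Then $g_2(y)^2=(1-s/\alpha)^2+(1+s/\beta)^2\ge2$, as required.

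The tail map thus jumps across the diagonals, and $\partial\bpsi(G_1)$ is strictly larger than $G_2$. In particular, the Brenier map is not uniformly continuous, for otherwise its rescalings \eqref{eq:scaled} would have a Lipschitz limit.
\end{example}

\section{Tails of transport plans between log-concave distributions}\label{sec:logconcave}

Let $\mu$ and $\nu$ be log-concave probability measures with support $\Rd$. After translations, their densities are proportional to $e^{-W}$ and $e^{-V}$, with $W,V:\Rd\to[0,\infty)$ convex and $W(0)=V(0)=0$. By integrability, $W$ and $V$ are rate functions. Fix $p\in[1,2]$ and $R\ge1$ such that
\begin{equation}\label{eq:growth}
 |x|^p\le R\,(1+\min\{W(x),V(x)\}),\qquad x\in\Rd .
\end{equation}
By convexity, $p=1$ is always possible, while $p=2$ corresponds to sub-Gaussian tails. Put
\[
 \omega(s)=(1+s)^{1-p/2}\log^2(2+s),\qquad s\ge0 .
\]
Let $S$ be the action \eqref{eq:S} for $(W,V)$, and let $\psi$ be a Brenier potential for $(\mu,\nu)$. Both $\psi$ and $\psi^*$ are finite, since their domains are convex and have full measure.

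\begin{theorem}\label{thm:lc}
There is a constant $C$ such that, for all $x\in\Rd$ and $y\in\partial\psi(x)$,
\begin{gather}
 -C\,\omega(S(x))\le\psi(x)-S(x)\le C\,\omega(S(4x)),\label{eq:lc1}\\
 0\le S(x)+S^*(y)-\inpr{x,y}\le C\,\omega(S(4x)).\label{eq:lc2}
\end{gather}
\end{theorem}

The quantity in \eqref{eq:lc2} vanishes exactly when $y\in\partial S(x)$. So \eqref{eq:lc2} is a statement about the transport map itself.

\begin{corollary}\label{cor:lc}
\begin{enumerate}[(a)]
\item If $W(2x)=O(W(x))$ as $|x|\to\infty$, then $\psi=S+O(\omega(S))$. In particular, $\psi(x)/S(x)\to1$ as $|x|\to\infty$.
\item If $\mu$ is Gaussian and $V-\frac\alpha2|\point|^2$ is convex for some $\alpha>0$, then $S$ is differentiable and, for some $C$,
\[
 |y-\nabla S(x)|\le C\log(2+|x|),\qquad x\in\Rd,\ y\in\partial\psi(x).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For centred Gaussians with covariance matrices $\Sigma_1$ and $\Sigma_2$, equation \eqref{eq:HJ} for $S(x)=\frac12\inpr{x,Ax}$ reads $A\Sigma_1A=\Sigma_2$. So $S$ is exactly the classical quadratic potential. In general, the exponent $1/2$ obtained for $p=1$ cannot be lowered. If $d=1$, $W(x)=|x|$ and $V(y)=\max(y,-2y)$, then $S'(x)=x$ and $\psi'(x)=x+\log(4/3)$ for $x>0$, so that $\psi-S$ is of order $\sqrt S$.
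\end{remark}

\subsection*{Proofs}

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $x$, $y$, $s$ or $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Proposition~\ref{prop:S}, $S$ is a subsolution for $(W,V)$ and $S^*$ is one for $(V,W)$. Both are non-negative and vanish at the origin. Apply Lemma~\ref{lem:lower} below to $(\psi,S)$ and, with the measures exchanged, to $(\psi^*,S^*)$:
\begin{equation}\label{eq:both}
 \psi\ge S-C\omega(S),\qquad \psi^*\ge S^*-C\omega(S^*).
\end{equation}
As $\omega(s)=o(s)$, it follows that $\psi\ge-C$ and $\psi^*\ge S^*/2-C$. Conjugating the second inequality gives $\psi(z)\le S(2z)/2+C$ for all $z$. For $y\in\partial\psi(x)$, we have $\inpr{x,y}\le\psi(2x)-\psi(x)$, and hence
\[
 S^*(y)\le2\psi^*(y)+C\le2\psi(2x)-4\psi(x)+C\le S(4x)+C .
\]
Also $S(x)\le S(4x)$. Since $\inpr{x,y}=\psi(x)+\psi^*(y)$,
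\[
 0\le S(x)+S^*(y)-\inpr{x,y}=[S(x)-\psi(x)]+[S^*(y)-\psi^*(y)].
\]
By \eqref{eq:both}, each bracket is at most $C\omega(S(4x))$. This proves \eqref{eq:lc2}. It also shows that $\psi(x)-S(x)\le S^*(y)-\psi^*(y)\le C\omega(S(4x))$, which together with \eqref{eq:both} is \eqref{eq:lc1}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $u\ge0$ is a subsolution for $(W,V)$ with $u(0)=0$, then $\psi\ge u-C\omega(u)$.
\end{lemma}

\begin{proof}
For a finite convex function $w$, let $M_w(E)$ be the Lebesgue measure of $\partial w(E)$. This Monge--Amp\`ere measure is a Borel measure, it has density $\det D^2w$ if $w$ is smooth, and $M_{w_1+w_2}\ge M_{w_1}+M_{w_2}$ \cite[Chapter~2]{Figalli}.

\step{1} Choose $r>0$ with $V\le1$ on $r\ball$, and let $q(x)=r\sqrt{1+|x|^2}$. Then $V(\nabla q)\le1$ and, by \eqref{eq:growth},
\[
 0\le q\le C(1+W),\qquad \det D^2q=r^d(1+|x|^2)^{-(d+2)/2}\ge c\,(1+W)^{-d-2}.
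\]
For $\eps\in(0,1/2]$, let $w=(1-\eps)u+\eps q$. This function is strictly convex, and $M_w\ge\eps^dM_q$. By Proposition~\ref{prop:reg}(a) and the convexity of $V$,
\begin{equation}\label{eq:strict}
 V(y)\le(1-\eps)W(x)+1,\qquad y\in\partial w(x).
\end{equation}

\step{2} We show that, for a constant $C_1\ge1$ and $\tau=C_1\eps^{-1}\log(1/\eps)$,
\begin{equation}\label{eq:maxprinciple}
 \sup_{\Rd}\,(w-\psi)=\max_{\{W\le\tau\}}(w-\psi).
\end{equation}
Let $\Omega$ be the open set on which $w-\psi$ exceeds the right-hand side. The set $\partial w(\Omega)$ is $\sigma$-compact. If $y\in\partial w(\Omega)$ and $y\in\partial\psi(x')$, then $x'\in\Omega$ by Lemma~\ref{lem:exchange}. Since $\gph\partial\psi$ supports a coupling of $\mu$ and $\nu$, we find
\begin{equation}\label{eq:mass}
 \nu(\partial w(\Omega))\le\mu(\Omega).
\end{equation}
On the other hand, each $y\in\partial w(\Rd)$ is a subgradient of $w$ at a single point, and $M_w$ is the image of Lebesgue measure under the map sending $y$ to that point. By \eqref{eq:strict},
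\begin{align*}
 \nu(\partial w(\Omega))
 &\ge c\int_\Omega e^{-(1-\eps)W}\,\diff M_w
 \ge c\,\eps^d\int_\Omega e^{\eps W}(1+W)^{-d-2}\,\diff\mu\\
 &\ge c\,\eps^{2d+2}\int_\Omega e^{\eps W/2}\,\diff\mu ,
\end{align*}
where we used $1+W\le\eps^{-1}(1+\eps W)$. On $\Omega$ we have $W>\tau$, so $e^{\eps W/2}>\eps^{-C_1/2}$. If $C_1$ is large enough, the last expression is therefore at least $2\mu(\Omega)$ for all $\eps\le1/2$. By \eqref{eq:mass}, $\mu(\Omega)=0$. Hence the open set $\Omega$ is empty.

\step{3} Define $E(s)=\sup\{u(x)-\psi(x):u(x)\le s\}$ for $s\ge0$. This function is non-decreasing, and it is finite because $\psi\ge-\psi^*(0)$. Note that $\tau\ge1$. If $W(x)\le\tau$ and $y\in\partial u(x)$, then $V(y)\le\tau$, and \eqref{eq:growth} gives
\[
 u(x)\le\inpr{x,y}\le C_2\tau^{2/p},\qquad \eps q(x)\le C\log(1/\eps),
\]
with $C_2=(2R)^{2/p}$. As $u-\eps u\le w\le u+\eps q$, equation \eqref{eq:maxprinciple} implies
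\[
 E(s)\le\eps s+C\log(1/\eps)+E(C_2\tau^{2/p}).
\]
Fix $a\ge1$ with $C_2(C_1/a)^{2/p}\le1/2$, and take $\eps=as^{-p/2}\log s$. For all $s$ above some $s_0\ge2$, we have $\eps\le1/2$ and $\log(1/\eps)\le\log s$. Then $\tau\le(C_1/a)s^{p/2}$, so
\[
 E(s)\le E(s/2)+Cs^{1-p/2}\log s .
\]
Iterating at most $\log_2s$ times gives $E(s)\le E(s_0)+Cs^{1-p/2}\log^2s$. Thus $E\le C\omega$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
(a) Let $W(2x)\le C_0W(x)$ for $|x|\ge\rho$, with $C_0\ge1$, and put $u(x)=S(2x)/(2C_0)$. A subgradient of $u$ at $x$ has the form $y/C_0$ with $y\in\partial S(2x)$. For $|x|\ge\rho$, we thus have $V(y/C_0)\le V(y)/C_0\le W(2x)/C_0\le W(x)$. Apply Step~2 in the proof of Proposition~\ref{prop:S} to the part of a path after its last visit to $\rho\ball$. This gives $u\le S+\max_{\rho\ball}u$, and hence $S(4x)\le C(1+S(x))$. The first assertion now follows from \eqref{eq:lc1}. The second one follows because $S^*$ is finite, so that $S(x)\to\infty$ as $|x|\to\infty$.

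(b) We can take $p=2$. The second differences of $W$ and $V^*$ with step $h$ are at most $C|h|^2$. In \eqref{eq:S} we may assume $T\ge1$. Adding $\pm h\max(s-T+1,0)$ to a nearly optimal path shows that $S(x+h)+S(x-h)\le2S(x)+L|h|^2$ for some constant $L$. So $S$ is differentiable, with $S(x+h)\le S(x)+\inpr{\nabla S(x),h}+L|h|^2/2$. Consequently $S(4x)\le8L|x|^2$ and
\[
 S(x)+S^*(y)-\inpr{x,y}\ge\sup_h\bigl\{\inpr{y-\nabla S(x),h}-\tfrac L2|h|^2\bigr\}=\frac{|y-\nabla S(x)|^2}{2L}.
\]
Now apply \eqref{eq:lc2}.
\end{proof}

\section{Tails of empirical transport plans}\label{sec:empirical}

Empirical transport maps converge uniformly on compact sets, and uniformly on the whole space for suitable \emph{bounded} reference distributions \cite{HBCM,GhS,Segers}. For light-tailed distributions, Theorem~\ref{thm:stab} gives a global statement with an unbounded reference. For related results on the real line, see \cite{Fresen}.

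Let $X_1,X_2,\ldots$ be independent with law $\mu$, and let $Y_1,Y_2,\ldots$ be independent with law $\nu$. The two sequences may depend on each other. Let $\sigma_n$ be a permutation minimizing $\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^2$.

\begin{theorem}[Uniform consistency]\label{thm:GC}
Let $\mu$ and $\nu$ be light-tailed with finite, continuous gauges, and let $G_2$ be strictly convex. Suppose that $\mu$ is absolutely continuous with support $\Rd$ and that a Brenier potential $\psi$ for $(\mu,\nu)$ is differentiable on $\Rd$. Then, almost surely,
\[
 \lim_{n\to\infty}\ \max_{1\le i\le n}\ \frac{|Y_{\sigma_n(i)}-\nabla\psi(X_i)|}{1+|\nabla\psi(X_i)|}=0 .
\]
\end{theorem}

\begin{remark}
The main case is that of a standard Gaussian $\nu$, where $Y_{\sigma_n(i)}$ is the multivariate normal score of the observation $X_i$. Differentiability of $\psi$ then holds if $\mu$ has a density that is locally bounded away from zero and infinity \cite{CEF}. The theorem has no analogue for regularly varying tails. For two independent samples from the same Pareto law, $\nabla\psi$ is the identity on the support, but the ratio of the two maxima has a non-degenerate limit.
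\end{remark}

\subsection*{Proofs}

For a rate function $I$ and $L\in[1,\infty]$, let $I_L$ equal $I$ on $\{I\le L\}$ and $+\infty$ elsewhere. A solution for $(I,J)$ is also one for $(I_L,J_L)$, directly from \eqref{eq:sub} and \eqref{eq:super}. If $I$ is radially increasing, then so is $I_L$.

\begin{proof}[Proof of Theorem~\ref{thm:GC}]
Fix an outcome at which the two empirical measures converge weakly to $\mu$ and $\nu$, and at which Lemma~\ref{lem:emp} below holds for both samples. The empirical measure $\hat\pi_n$ of the matched pairs has cyclically monotone support, contained in $\gph\partial\hat\psi_n$, say. If the assertion fails, there are $n_k\to\infty$ and $(\xi_k,\eta_k)\in\spt\hat\pi_{n_k}$ such that
\begin{equation}\label{eq:bad}
 \inf_k\frac{|\eta_k-\nabla\psi(\xi_k)|}{1+|\nabla\psi(\xi_k)|}>0 .
\end{equation}
We may assume that either $\xi_k$ converges or $|\xi_k|\to\infty$.

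\step{1} Suppose that $\xi_k\to x$. Weak limit points of $\hat\pi_n$ are couplings of $\mu$ and $\nu$ with cyclically monotone support \cite[Lemma~9]{McCann}. So $\hat\pi_n$ converges to the unique such coupling, whose support is $\gph\nabla\psi$. This set therefore lies in the inner limit of $\gph\partial\hat\psi_n$. It is maximal monotone, so it equals every subsequential limit in Proposition~\ref{prop:graph}(a). By Proposition~\ref{prop:graph}(b), $\eta_k\to\nabla\psi(x)$, which contradicts \eqref{eq:bad}.

\step{2} Suppose that $|\xi_k|\to\infty$. Let $t_k$ be the largest integer with $b_1(t_k)\le g_1(\xi_k)$. Then $t_k\to\infty$ and $g_1(\xi_k)/b_1(t_k)\to1$. Lemma~\ref{lem:emp}(a) gives $\limsup_kt_k/\log n_k\le1$. Along a subsequence,
\[
 (\log n_k)/t_k\to L\in[1,\infty],\qquad \xi_k/b_1(t_k)\to x\quad\text{with }I(x)=1 .
\]
By Lemma~\ref{lem:emp}(b), Theorem~\ref{thm:stab}(b) applies to the couplings $\hat\pi_{n_k}$ rescaled by $b_1(t_k)$ and $b_2(t_k)$, with rate functions $I_L$ and $J_L$. The function $\bpsi$ of Theorem~\ref{thm:tail} is a differentiable solution for this pair.

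If $L>1$, then $x\in\intr\dom I_L$, and \eqref{eq:incl} gives $\eta_k/b_2(t_k)\to\nabla\bpsi(x)$. If $L=1$, then by Lemma~\ref{lem:emp}(a) the sequence $\eta_k/b_2(t_k)$ is bounded, and its limit points $y$ lie in $G_2=\dom J_L$. For each of them, $(x,y)\in\gph\partial\bpsi$ by Theorem~\ref{thm:stab}(b). So the same convergence holds.

By Theorem~\ref{thm:tail}(c), also $\nabla\psi(\xi_k)/b_2(t_k)\to\nabla\bpsi(x)$. This contradicts \eqref{eq:bad}, provided that $\nabla\bpsi(x)\ne0$. To see the latter, note that $\bpsi^*$ is finite because $J$ is. So $\bpsi$ grows superlinearly and, being homogeneous, is positive off the origin. Thus $\inpr{x,\nabla\bpsi(x)}\ge\bpsi(x)>0$.
\end{proof}

\begin{lemma}\label{lem:emp}
Let $\mu$ be light-tailed with scale $b$, index $\theta$ and a finite, continuous gauge $g$, and put $I=g^{1/\theta}$. Let $\hat\mu_n$ be the empirical measure of $X_1,\ldots,X_n$. With probability one:
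\begin{enumerate}[(a)]
\item $\limsup_n\max_{i\le n}g(X_i)/b(\log n)\le1$;
\item for all integers $n_k,t_k\to\infty$ with $(\log n_k)/t_k\to L\in[1,\infty]$, the measures $\hat\mu_{n_k}(b(t_k)\point)$ satisfy the LDP with speed $t_k$ and rate function $I_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $r>1$, the probability that $g(X_n)\ge r^\theta b(\log n)$ is at most $n^{-r+o(1)}$. Apply the Borel--Cantelli lemma, and use that $b$ increases to infinity.

(b) Let $\mathcal D$ be the countable family of open balls with rational centres and radii, together with the closed sets $\{I\ge r\}$ for rational $r>0$. By Bernstein's inequality, a binomial variable $N$ with mean $m$ satisfies $|N-m|>m/2+a$ with probability at most $2e^{-a/5}$. Take $a=15\log n$, and use a union bound and the Borel--Cantelli lemma. Almost surely, for each $D\in\mathcal D$, all large $n$ and all integers $1\le t\le2\log n$,
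\begin{equation}\label{eq:bern}
 |\hat\mu_n(b(t)D)-\mu(b(t)D)|\le\tfrac12\mu(b(t)D)+15n^{-1}\log n .
\end{equation}
This covers $(n,t)=(n_k,t_k)$ for large $k$. Moreover, $t_k^{-1}\log(15n_k^{-1}\log n_k)\to-L$.

Let $O$ be open and $x\in O\cap\dom I_L$. Multiplying $x$ by a factor slightly below one, we find $x'\in O$ with $I(x')\le I(x)$ and $I(x')<L$. Take a ball $D\in\mathcal D$ with $x'\in D\subset O$. Then $\mu(b(t_k)D)\ge\exp\{-t_k(I(x')+o(1))\}$, which dominates the last term in \eqref{eq:bern}. The lower bound follows.

Let $F$ be closed and non-empty, and put $c=\min_FI$. If $c\le L$, then $\inf_FI_L=c$, and the upper bound follows from \eqref{eq:bern} with $D=\{I\ge r\}\supset F$ and $r\uparrow c$. If $c>L$, then (a) and the regular variation of $b$ give
\[
 \limsup_{k\to\infty}\ \max_{i\le n_k}I(X_i/b(t_k))\le L<c,
\]
so that $\hat\mu_{n_k}(b(t_k)F)=0$ for all large $k$.
\end{proof}

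\end{document}
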